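# Regge calculus and the closure of the constraints

Claude

*Autonomous unpublished manuscript*

We study the scalar and vector constraints proposed by Immirzi for Regge calculus in selfdual variables, together with their local modifications, and determine to which order about flat space they can be first class. On any periodic Delaunay triangulation we construct finite range constraints that close to first order, have non-negative energy and propagate two graviton polarizations. The next order cannot be reached: if periodic constraints of finite range close to second order, with whatever structure functions, gravitons do not propagate. For the Dirac algebra and non-negative energy the same holds on irregular lattices and with exponentially decaying couplings.

## 1. Introduction.

At the end of his 1994 description of Regge calculus [1] in Ashtekar variables [2], G. Immirzi [3] wrote down candidates for the vector and scalar constraints, and left two questions: whether they are correct, and whether they close under Poisson brackets. A positive answer would give a regularization of gravity to which Dirac's quantization could be applied directly.

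Closed algebras are known in 2+1 dimensions [4], and in the flat and homogeneously curved sectors of the 3+1 theory [5], where nothing propagates. B. Dittrich and P. Höhn [6] obtained commuting constraints for linearized Regge calculus, and found that the Regge action turns them into pseudo constraints at the next order. W. Wieland [7] closed a selfdual algebra within a single tetrahedron, the gluing of cells being a separate step.

Several particular discretizations are known to break the symmetry [8]. This leaves room for a better one, and it has been proposed to restore the symmetry order by order, with couplings expected to decay exponentially [9]. The general obstructions we know of concern other objects, namely the path integral measure [10] and the Leibniz rule [11].

In this work we treat all local discretizations on a fixed lattice at once, assuming that a constant or linear lapse leaves flat space unchanged. The starting point is the familiar fact that the Killing vectors of a background give quadratic charges, which must represent their algebra [12]. The same fact is used as a consistency test for higher spin interactions [13]. We apply it to the boosts.

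In §2 we linearize the two forms of the constraints given in [3], and find that the one attached to tetrahedra must be discarded. In §3 we define closure to a given order. In §4 we achieve closure to first order, one order beyond [6] (statement A). We show that second order is impossible in §5 for periodic lattices (statement B), and in §6 for irregular lattices and exponential tails (statement C). Everything is classical, and $8\pi G=1$.

## 2. Generalities about the linear constraints.

Divide flat 3-space into tetrahedra, with vertices $v$, links $e$ and triangles $f$. A link has length $l_e$ and unit tangent $t_e$, written $t_{ve}$ when it points away from $v$. A triangle has area $A_f$, and $m_{ef}$ is the unit vector orthogonal to its side $e$ that points into it. The quantity $d_{ef}:=\partial A_f/\partial l_e$ is the signed distance, along $m_{ef}$, from the midpoint of $e$ to the circumcentre of $f$.

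By the reality conditions of [3], the transport across $f$ in time gauge is a rotation times a transversal boost, of rapidity $\eta_f$. To first order in the $\eta_f$ and in the changes of length $u_e$, the selfdual curvature round a link is
$$F_e=\epsilon_et_e+i\,t_e\times g_e\ ,\qquad g_e:=\sum_{f\supset e}\eta_fm_{ef}\ ,\tag{1}$$
with $\epsilon_e(u)$ the linearized deficit angle. The constraints of [3] are
$$\sum_eF_e\cdot l_et_e=0\ ,\qquad\sum_eF_e\times l_et_e=0\ ,\tag{2}$$
summed either over the six links of a tetrahedron, the form preferred there, or over the links at a vertex.

The first form is too strong. Cut each cube of the unit cubic lattice into six tetrahedra, one for each ordering $(a,b,c)$ of the axes. For a plane wave, let $w_a,w_{ab},w_{123}$ be the amplitudes of $\epsilon_e/l_e$ on the sides, face diagonals and body diagonal. At $k=(\pi,\pi,\pi)$ the Bianchi identity $\sum_{e\ni v}\epsilon_et_{ve}=0$ gives $w_a=-w_{123}$, and the scalar constraints become
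$$w_a-w_b+w_c+2w_{ab}-2w_{bc}+3w_{123}=2(w_{123}+w_{ab}-w_{bc})=0\ .$$
Hence $w_{123}=0$ and the three $w_{ab}$ are equal. The generic rank of a linear system is at least its rank at one $k$. So for almost all $k$ at most one curvature amplitude survives, whereas general relativity has two.

For the vertex form we use, in each triangle $f\ni v$,
$$\sum_{v\in e\subset f}\tfrac12l_em_{ef}=\sum_{v\in e\subset f}d_{ef}\,t_{ve}\ ,\tag{3}$$
both sides being $-\partial A_f/\partial x_v$. The sums (2) then equal $\sum_{e\ni v}\epsilon_el_e$ and $2i\sum_{e\ni v}p_et_{ve}$, where $p_e:=\sum_f\eta_fd_{ef}$ is the Regge momentum, with $\{u_e,p_{e'}\}=\delta_{ee'}$. Smearing with a lapse and shift $\lambda=(N_v,\xi_v)$ we get
$$C^1[\lambda]=\sum_{e=(vv')}\Big(p_e\,t_{ve}\cdot(\xi_{v'}-\xi_v)-\epsilon_el_e\bar N_e\Big)\ ,\qquad\bar N_e:=\tfrac12(N_v+N_{v'})\ .\tag{4}$$
The shift displaces the vertices, which does not change $\epsilon_e$, so these constraints commute. They are the counterpart, for a flat slice, of those of [6].

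To see what the lapse does, extend $N$ linearly to each tetrahedron. There $u$ defines a constant metric perturbation $h$, with $h(t_e,t_e)=2u_e/l_e$. If $n_f$ are the outer normals, the dihedral angles change by $\delta\theta_e=\frac12\sum_{f\supset e}h(m_{ef},n_f)$. The divergence theorem on each face and $\sum_fA_fn_f=0$ give
$$\sum_el_e\bar N_e\,\delta\theta_e=-\tfrac12\sum_fA_f\,h(\nabla N-n_f\partial_{n_f}N,\,n_f)=-\sum_f\partial_{n_f}N\;\delta A_f\ .$$
Summing over tetrahedra, we find that the lapse shifts $p_e$ by
$$p_e(N)=\sum_{f\supset e}\eta_f(N)\,d_{ef}\ ,\tag{5}$$
where $\eta_f(N)$ is the sum of the two outer normal derivatives of $N$ at $f$. These rapidities have $g_e=0$, because the jumps of $\nabla N$ round a link add up to zero. Notice that $C^1[\lambda]$ vanishes identically if $N$ is an affine function of position and $\xi$ a rigid motion.

## 3. Closure order by order.

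We now allow any lattice system, with a bounded number of canonical variables $z=(u,p)$ and of constraints $C_\alpha$ in each unit ball, and with flat space at $z=0$. We expand $C[\lambda]=\sum\lambda^\alpha C_\alpha=C^1+C^2+C^3+\dots$ in powers of $z$. The constraints *close to order $r$* if
$$\{C_\alpha,C_\beta\}=\sum_\gamma c^\gamma_{\alpha\beta}(z)\,C_\gamma+O(z^{r+1})\ .$$
The constants $c^\gamma_{\alpha\beta}(0)$, taken antisymmetric, define a bracket $[\lambda,\mu]$ of parameters. Order zero says that the $C^1$ commute. Order one adds
$$\{C^1[\lambda],C^2[\mu]\}+\{C^2[\lambda],C^1[\mu]\}=C^1\big[[\lambda,\mu]\big]\ .\tag{6}$$
Order two implies that, on the solutions of $C^1=0$,
$$\{C^2[\lambda],C^2[\mu]\}+\{C^1[\lambda],C^3[\mu]\}+\{C^3[\lambda],C^1[\mu]\}=C^2\big[[\lambda,\mu]\big]\ .\tag{7}$$

The system is *exponentially local* if the coefficients of $C^1_\alpha,C^2_\alpha,C^3_\alpha$ and the $c^\gamma_{\alpha\beta}(0)$ are bounded by ${\rm const}\cdot e^{-\kappa d}$, where $d$ is the diameter of the set of sites involved. It has *finite range* if they also vanish beyond some fixed $d$.

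For periodic constraints of finite range with linearly independent $C^1_\alpha$, the locality of the $c^\gamma_{\alpha\beta}(0)$ is automatic. Suppose only that the brackets vanish through order $\varepsilon^2$ on all perturbative solutions $\varepsilon z_1+\varepsilon^2z_2$, with no condition at infinity. By independence, $C^1(z_2)=-C^2(z_1)$ can always be solved. The linear part of a bracket therefore vanishes on all solutions of $C^1=0$, so it is a unique finite combination of the $C^1_\alpha$. This is (6), and the terms in $\varepsilon^2$ give (7).

A parameter $\lambda$ of at most polynomial growth is called *Killing* if $C^1[\lambda]\equiv0$. For such a parameter we write
$$Q_\lambda(z):=C^2[\lambda](z)=\tfrac12\Omega(X_\lambda z,z)\ ,\qquad\Omega(z,z'):=\sum(up'-pu')\ ,$$
where the linear operator $X_\lambda$ is the Hamiltonian vector field of $Q_\lambda$, and is skew with respect to $\Omega$.

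Let $Z$ be the space of solutions of $C^1=0$ of finite support (in §6, of exponential decay). The physical phase space $V$ is its quotient by the null directions of $\Omega$. By (6), $X_\lambda$ preserves $Z$, and being skew it acts on $V$. Again by (6), the bracket of two Killing parameters is Killing. For these the terms in $C^3$ drop out of (7), which becomes
$$[X_\lambda,X_\mu]=X_{[\lambda,\mu]}\qquad\text{on }V\ .\tag{8}$$

We always assume that the unit lapse $H$ is Killing. Then $Q_H$ is the energy, and $\dot z=X_Hz$ the linearized equation of motion. On a periodic lattice, with cells labelled by $n\in\mathbb Z^3$, we assume that $H$ is periodic and that there are Killing "boosts"
$$K_j=n_jH+\text{a periodic parameter}\ ,\qquad j=1,2,3\ .\tag{9}$$
By §2 this is true of every nonlinear completion of (4).

It is also true of the vertex form of (2) on the full selfdual phase space, with holonomies $\exp\mathcal A_f$, fluxes $S_f$ and a Gauss law for each tetrahedron. There $F_e=\sum_{f\supset e}\pm\mathcal A_f$ to first order, and an affine lapse gives
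$$2\sum_f\mathcal A_f\cdot\oint_{\partial f}N\,dx=2\sum_f\mathcal A_f\cdot(S_f\times\nabla N)\ .$$
This is cancelled by the linearized Gauss law with a constant parameter proportional to $\nabla N$, as (9) permits.

## 4. First order.

We call a triangulation Delaunay if no further vertex lies inside or on the sphere circumscribed to a tetrahedron. The body centred cubic lattice gives an example.

**(A)** *On any periodic Delaunay triangulation the constraints (4) can be given periodic quadratic terms of finite range such that:*

- *they close to first order, and the bracket of Killing parameters is that of the Poincaré algebra;*
- *$Q_H\ge0$ on $Z$;*
- *at long wavelength they reduce to the quadratic terms of general relativity, and exactly two polarizations have $\omega/|k|\to1$, while the remaining lattice modes have $\omega/|k|\to0$.*

In the continuum, with $q=\mathbb 1+h$,
$$\mathcal C[N,\xi]=\int\pi^{ab}\mathcal L_\xi q_{ab}+N\Big(\frac2{\sqrt q}\big(\pi^{ab}\pi_{ab}-\tfrac12\pi^2\big)-\frac{\sqrt q}2R\Big)\ .$$
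The linear part is $\mathcal C^1=-\int(2\,\xi\cdot{\rm div}\,\pi+\frac12NR^{(1)})$, with $R^{(1)}=\partial_a\partial_bh_{ab}-\Delta\,{\rm tr}\,h$. It generates $\delta h_{ab}=\partial_a\xi_b+\partial_b\xi_a$ and $\delta\pi=\frac12(\partial\partial N-\mathbb 1\Delta N)$.

We shall build a local linear map $\iota$ from lattice to continuum fields that respects both the linear constraints and the transformations they generate. We can then pull $\mathcal C^2$ back to the lattice.

The first step is to recover $\eta(N)$ locally from $p(N)$. We claim that *if $g_e=p_e=0$ on all links at $v$, then $\eta_f=0$ on all triangles at $v$*. This is an infinitesimal relative of the discrete Liouville theorem of Pinkall and Springborn [14], and like it rests on Cauchy's rigidity argument.

In the plane that bisects $e$, the Voronoi face dual to $e$ is the convex polygon $d_{ef}-m_{ef}\cdot y\ge0$. By the Delaunay condition it has one side of positive length for each $f\supset e$. The affine functions $d_{ef}-m_{ef}\cdot y$ are therefore, in cyclic order, the edges of a pointed convex cone in three dimensions. The equations $g_e=p_e=0$ say that their combination with coefficients $\eta_f$ vanishes.

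Unless all these $\eta_f$ are zero, their signs must change at least four times round $e$. Otherwise a plane through the apex would have the positive terms on one side and the negative terms on the other. Now the links and triangles at $v$ are the vertices and edges of a triangulated sphere. Cauchy's lemma [15] states that if a non-empty set of its edges is marked with signs, some vertex touching a marked edge has at most two changes of sign. This proves the claim.

On the rapidities at $v$ with $g_e=0$, the map $\eta\mapsto(p_e)_{e\ni v}$ thus has a linear left inverse. Choose these inverses periodically, and assign each triangle periodically to one of its vertices. We obtain a finite range map $\Lambda$, defined for all $p$, with
$$\Lambda\,p(N)=\eta(N)\ .\tag{10}$$
In particular a Killing lapse is affine. A Killing shift moves each tetrahedron rigidly, so it is a rigid motion. The Killing parameters are therefore exactly the ten of Poincaré.

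Let $\delta_v,\delta_e,\delta_f$ be the point, length and area measures on the simplices. Let $b_e$ be the measure on $e=(vv')$ with density $s(s-l_e)/2$ at arc length $s$. Writing $t=t_e$ and $m=m_{ef}$,
$$\partial_t^2b_e=\delta_e-\tfrac12l_e(\delta_v+\delta_{v'})\ ,\qquad{\rm div}(tt\,\delta_e)=t_{ve}\delta_v+t_{v'e}\delta_{v'}\ .\tag{11}$$
The piecewise constant $h$ of §2, which we now call $h_{\rm R}$, has $R^{(1)}=2\sum\epsilon_e\delta_e$ [16]. This follows from the formula for $\delta\theta_e$ on integrating by parts. We correct it to
$$h(u):=h_{\rm R}-2\sum_e\epsilon_e\big(tt-\tfrac12\mathbb 1\big)b_e\ ,\qquad R^{(1)}\big(h(u)\big)=\sum_v\delta_v\sum_{e\ni v}\epsilon_el_e\ ,\tag{12}$$
the second equation being a consequence of (11).

For the momenta, let $\mathbb 1_f$ be the projector on the plane of $f$, and set
$$\sigma_f:=\mathbb 1_f\delta_f-\sum_{e\subset f}\Big((mt+tm)\,\partial_tb_e-tt\,\partial_mb_e+d_{ef}\,tt\,\delta_e\Big)\ .$$
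The first term has divergence $\sum_em\,\delta_e$, and the two terms in $b_e$ inside the sum have divergence $m\,\partial_t^2b_e$. By (11) and (3), ${\rm div}\,\sigma_f=0$. Hence
$$\pi(p):=\tfrac12\sum_ep_e\,tt\,\delta_e+\tfrac12\sum_f(\Lambda p)_f\,\sigma_f\ ,\qquad{\rm div}\,\pi(p)=\tfrac12\sum_v\delta_v\sum_{e\ni v}p_et_{ve}\ .\tag{13}$$

If $p=p(N)$, we can use (10). The terms in $b_e$ then cancel because $g_e=0$, and those in $\delta_e$ cancel by (5). What remains is $\frac12\sum\eta_f(N)\mathbb 1_f\delta_f=\frac12(\partial\partial N-\mathbb 1\Delta N)$, for the piecewise linear $N$. Similarly, if $u$ is a displacement of the vertices, then $\epsilon_e=0$ and $h(u)_{ab}=\partial_a\xi_b+\partial_b\xi_a$, for the piecewise linear $\xi$.

Take the unit cell of volume one and centred at the origin. Let $\phi$ be a smooth even function of compact support and unit integral, convolved three times with the characteristic function of the cell. Define $\iota z:=\phi*(h(u),\pi(p))$, and let $\iota\lambda$ be the convolution of $\phi$ with the piecewise linear $\lambda$. For a continuum parameter $\nu$ put $\nu^\flat_v:=(\phi*\nu)(x_v)$. We have shown that
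$$\iota\,\{z,C^1[\lambda]\}=\{(h,\pi),\mathcal C^1[\iota\lambda]\}\ ,\qquad\mathcal C^1[\nu](\iota z)=C^1[\nu^\flat](z)\ .\tag{14}$$
The quadratic terms, which clearly have finite range, are
$$C^2[\lambda](z):=\mathcal C^2[\iota\lambda](\iota z)\ .\tag{15}$$

By the chain rule and the first of (14), the left side of (6) equals the same continuum expression for $\iota\lambda,\iota\mu$, evaluated at $\iota z$. The continuum algebra closes, with Dirac's bracket
$$[(N,\xi),(N',\xi')]_D=\big(\xi\cdot\nabla N'-\xi'\cdot\nabla N,\ [\xi,\xi']+N\nabla N'-N'\nabla N\big)\ .$$
The second of (14) then gives (6), with $[\lambda,\mu]=[\iota\lambda,\iota\mu]_D^{\,\flat}$. Both $\iota$ and $\flat$ preserve affine functions, so on Killing parameters this is the Poincaré bracket.

If $z\in Z$, then $\iota z$ solves the linear constraints of the continuum. Its energy has the usual expression in terms of transverse traceless parts:
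$$Q_H(z)=\int2\,|\pi^{TT}|^2+\tfrac18|\partial h^{TT}|^2\ \ge0\ .\tag{16}$$

It remains to examine long waves. A lattice wave $(\hat u,\hat p)$ of wave vector $k$ is mapped by $\iota$ to a sum of waves $k+G$, with $G$ in the reciprocal lattice. By the choice of $\phi$, those with $G\neq0$ are $O(k^3)$ and decrease rapidly in $G$. Write the term $G=0$ as $(\mathsf h(k)\hat u,\mathsf p(k)\hat p)$.

Being divergence free and of compact support, $\sigma_f$ has zero integral. So $\mathsf p(0)^\dagger$ maps a constant tensor $s$ to $\frac12l_e\,s(t_e,t_e)$, the changes of length produced by the metric perturbation $s$. These have $\epsilon_e=0$, and therefore
$$\mathsf h(0)\,\mathsf p(0)^\dagger=1\ .\tag{17}$$
Sample a continuum wave by $\hat u=\mathsf p(0)^\dagger\hat h$, $\hat p=\mathsf h(0)^\dagger\hat\pi$. By (17), $\iota$ returns that wave and its first two derivatives with relative error $O(k)$. Thus (15) has the right continuum limit.

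The right side of (16) defines a gauge invariant form for all lattice waves. Its vector field annihilates the gauge directions and takes values in the constraint surface, so its non-zero frequencies are those of $X_H$ on $V$. Let $\alpha,\beta$ be $\mathsf p,\mathsf h$ followed by the $TT$ projection. The $\omega^2$ are the eigenvalues of
$$\big(4\alpha^\dagger\alpha+O(k^6)\big)\big(\tfrac14k^2\beta^\dagger\beta+O(k^6)\big)=k^2\big(\alpha^\dagger\beta+O(k)\big)\ ,$$
where we have used (17). Again by (17), $\alpha^\dagger\beta$ tends to a projector of rank two as $k\to0$ in any fixed direction. This completes the proof of (A).

## 5. Second order on a periodic lattice.

After a Fourier transform, data of finite support are Laurent polynomials in the $e^{ik_j}$. If we allow rational coefficients, $V$ becomes a finite dimensional vector space over the rational functions. Its value at a generic $k$ is the space of plane wave solutions of $C^1=0$ modulo gauge. The frequencies are the eigenvalues of $M(k):=iX_H(k)$ on this space.

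We call a frequency *regular* if it has no Jordan block. Any mode of positive energy is regular, because $M$ is hermitian with respect to the energy on a generalized eigenspace where the energy is positive definite.

**(B)** *Let periodic constraints of finite range, real or complex, satisfy (9) and close to second order. Then every analytic branch $\omega(k)$ that is regular on an open set of wave vectors is constant. If the linear part is (4) on a Delaunay triangulation, all branches are constant, regular or not.*

Nothing is assumed here about the form of the algebra or about a continuum limit. We first show that $\omega$ lies in a finite dimensional space of functions invariant under $\omega D$, with $D:=\partial/\partial k_1$. We then show that this forces $D\omega=0$. The other two directions are treated in the same way.

Let $\mathfrak g$ be the space of complex Killing parameters polynomial in $n$. By periodicity the $\partial_j:=\partial/\partial n_j$ preserve $\mathfrak g$ and are derivations of its bracket. Since $n_j$ becomes $i\partial/\partial k_j$, each $X_\lambda$ is a matrix differential operator with rational coefficients. With $K:=K_1$,
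$$[X_\lambda,k_j]=iX_{\partial_j\lambda}\ ,\qquad X_K=M(k)\,D+B(k)\ .\tag{18}$$
A differential operator that annihilates all Laurent polynomials is zero. So (8) is an identity between differential operators, and we may use it on any small open set of $k$. We choose one on which the spectral projector $\Pi(k)$ of $\omega$ is analytic. Regularity means that $M\Pi=\omega\Pi$.

We can arrange that $X_K$ commutes with $\Pi$. The matrices $X_\tau$ with periodic $\tau\in\mathfrak g$ form a finite dimensional space $\mathfrak t$, invariant under ${\rm ad}\,M$. It contains $[M,X_K]$, because $\partial_j[H,K]=\delta_{j1}[H,H]=0$. Split $\mathfrak t$ into the part where ${\rm ad}\,M$ is nilpotent and the part where it is invertible. Subtracting a periodic parameter from $K$ removes the second component of $[M,X_K]$, and then $({\rm ad}\,M)^rX_K=0$ for some $r$. The blocks $\Pi X_K(1-\Pi)$ and $(1-\Pi)X_K\Pi$ contain no derivative, and ${\rm ad}\,M$ is invertible on such blocks. Hence they vanish.

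Put $\rho(\lambda):=\Pi X_\lambda\Pi$. In a frame for the range of $\Pi$ we now have
$$\rho(K)=\omega D+\tilde B\ ,\qquad\rho([K,\lambda])=[\rho(K),\rho(\lambda)]\ .\tag{19}$$
Let $\mathfrak m$ be the kernel of $\rho$, and $\mathfrak n$ the space of $\lambda\in\mathfrak g$ for which $\rho(\lambda)$ contains no derivative. By (18), $\mathfrak m$ is invariant under the $\partial_j$, and $\partial_j\mathfrak n\subset\mathfrak m$.

The quotient $\mathfrak n/\mathfrak m$ is finite dimensional. Indeed, the dual of the space of all polynomial parameters is a free module of finite rank over the power series $\mathbb C[[\zeta_1,\zeta_2,\zeta_3]]$, with $\zeta_j$ the transpose of $\partial_j$. This ring is Noetherian, so the annihilator of $\mathfrak m$ has finitely many generators $\psi_1,\dots,\psi_q$. Any element of the annihilator is a constant combination of these, plus terms $\zeta_j\psi$ with $\psi$ in the annihilator, and the latter vanish on $\mathfrak n$. An element of $\mathfrak n$ killed by $\psi_1,\dots,\psi_q$ is therefore in $\mathfrak m$.

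If $\lambda\in\mathfrak n$, eq. (19) gives $\rho([K,\lambda])=\omega\,(D\rho(\lambda))+[\tilde B,\rho(\lambda)]$, so $[K,\lambda]\in\mathfrak n$. Taking traces, the functions ${\rm tr}\,\rho(\lambda)$ with $\lambda\in\mathfrak n$ form a finite dimensional space invariant under $\omega D$. It contains $\omega$, as we see by taking $\lambda=H$.

In the Delaunay case we reach the same conclusion without regularity. By (10) all Killing parameters are affine, so for any direction $a$,
$$0=\partial_a^2[\lambda,\mu]=2\,[\partial_a\lambda,\partial_a\mu]\ .$$
The $\partial_a\lambda$ span $H$ and the translations orthogonal to $a$. Hence the four periodic Killing parameters $\tau$ commute, and $[K,\tau]$ is periodic. On an open set we can bring all the $X_\tau$ to block diagonal form, each block being triangular with a single eigenvalue $\chi(\tau)$. The trace of (8) over a block gives $\chi([K,\tau])=\omega D\chi(\tau)$, where $\omega=i\chi(H)$. The functions $\chi(\tau)$ form the required space.

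Suppose now that $\omega\,D\omega\neq0$ at some point. Keep $k_2,k_3$ fixed, and starting there solve
$$\frac{dk_1}{ds}=\omega(k)=:y(s)\ .$$
Along this curve $\omega D=d/ds$, so $y$ satisfies a linear differential equation with constant coefficients. Thus $y(s)$ and $k_1(s)$ are exponential polynomials, and $y$ is not constant.

On the other hand $\omega$ is an eigenvalue of $iX_H(k)$ on the unreduced phase space, where the entries are Laurent polynomials. The characteristic equation reads
$$\sum_{j=j_0}^{j_1}\Phi_j\big(y(s)\big)\,e^{ijk_1(s)}=0\ ,\tag{20}$$
with polynomials $\Phi_j$ and $\Phi_{j_1}\ne0$. By continuation it holds for all complex $s$.

The function $E(s):=\Phi_{j_1}(y(s))$ is entire, of exponential type and not identically zero. We have $|E\,e^{ik_1}|\le\sum_j|\Phi_j(y)|$: this is obvious where $|e^{ik_1}|\le1$, and follows from (20) elsewhere. So $E\,e^{ik_1}$ is also of exponential type, and it has the same zeros as $E$. By Hadamard's factorization theorem their ratio is the exponential of a linear function. Then $k_1$ is linear in $s$ and $y$ is constant, a contradiction. This proves (B).

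In particular, on a periodic lattice, the vertex constraints (2) cannot both be first class and describe gravitons of positive energy. No finite range change of their nonlinear terms will help.

## 6. Irregular lattices and exponential tails.

The last argument used both periodicity and finite range. We can give up both if we ask for two properties of the continuum theory. One is positivity of the energy. The other is that the unit lapse $H$, the unit shift $P$ along $x^1$ and the lapse $K=x^1$ have their Dirac brackets
$$[H,K]=P\ ,\qquad[P,K]=H\ ,\qquad[H,P]=0\ .\tag{21}$$

**(C)** *Let real, exponentially local constraints on any lattice close to second order. Suppose that $H,P,K$ are Killing parameters obeying (21), with $H,P$ bounded and $K$ of linear growth, and that $Q_H\ge0$ on $Z$. Then $X_H^2=0$ on $V$.*

An exponentially localized linear observable is gauge invariant when it has the form $\Omega(\cdot,z')$ with $z'\in Z$. So (C) says that all such observables depend linearly on time. For Regge calculus it gives $\ddot\epsilon_e=0$ on every link, and there are no gravitational waves.

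To prove it, let $Z_a$ be the space of solutions of $C^1=0$ with $\|z\|_a:=\sum_xe^{a|x|}|z(x)|<\infty$, so that $Z=\bigcup_{a>0}Z_a$. For small $a$, locality makes $X_H$ and $X_P$ bounded on $Z_a$, while
$$\|X_Kz\|_{a'}\le\frac c{a-a'}\,\|z\|_a\ ,\qquad0<a'<a\ .$$
Going from $a$ to $a/2$ in $j$ equal steps gives $\|X_K^jz\|_{a/2}\le(2cj/a)^j\|z\|_a$. Thus $z$ is an analytic vector in the sense of [17]: the series $z_s:=e^{sX_K}z$ converges in the complexification of $Z_{a/2}$, for complex $s$ with $|s|\le s_0(a)$.

Let $U_\pm:=X_H\pm X_P$. By (8) and (21) they commute on $V$, and $[U_\pm^n,X_K]=\pm nU_\pm^n$. Since $X_K$ is skew, differentiation in $s$ shows that, for $z,z'\in Z_a$,
$$\Omega(U_\pm^nz_s,z'_s)=e^{\pm ns}\,\Omega(U_\pm^nz,z')\ .\tag{22}$$

For $n=1$ and real $s$ this gives $0\le Q_H(z_s)=Q_H(z)\cosh s+Q_P(z)\sinh s$. Hence $|Q_P|\le Q_H\coth s_0(a)$ on $Z_a$, and by polarization
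$$|\Omega(U_\pm z,z')|\le c_a\sqrt{Q_H(z)\,Q_H(z')}\ .\tag{23}$$

Consider the entire function of exponential type
$$\Gamma(t):=\Omega\big(U_+e^{tU_+}z,\,z'\big)\ .$$
The flow $e^{tU_+}$ conserves $Q_H$, so by (23) $\Gamma$ is bounded for real $t$. By (22),
$$e^s\,\Gamma(e^st)=\Omega\big(U_+e^{tU_+}z_s,\,z'_s\big)\ .$$
The right side is also bounded for real $t$, as we see by applying (23) on $Z_{a/2}$ to the real and imaginary parts of $z_s,z'_s$. Taking $s$ small and imaginary, we find that $\Gamma$ is bounded on a second line through the origin.

The two lines cut the plane into four sectors, each of opening less than $\pi$. By the Phragmén–Lindelöf theorem $\Gamma$ is bounded in each of them, and so it is constant. Then $\Omega(U_+^2z,z')=\Gamma'(0)=0$, that is, $U_+^2=0$ on $V$. In the same way $U_-^2=0$.

As $X_H=\frac12(U_++U_-)$, we get $X_H^3=0$ on $V$, and so $Q_H(X_Hz)=-\frac12\Omega(X_H^3z,z)=0$. The Schwarz inequality for the non-negative form $Q_H$ now gives $\Omega(X_H^2z,z')=0$ for all $z'\in Z$. This proves (C).

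The constraints of §4 propagate gravitons and meet every hypothesis of (B) and (C) except closure to second order, so the order at which the obstruction appears is sharp. The closed algebras of [4] and [5] are consistent with these results, since they carry no waves. Our arguments do not cover couplings that decay more slowly than exponentially, lattices that change under the evolution, or backgrounds that are moved by a constant or linear lapse. Whether a first class theory with gravitons exists in one of those settings remains open.

## References

[1] T. Regge, Nuovo Cim. **19** (1961) 558.

[2] A. Ashtekar, Phys. Rev. Lett. **57** (1986) 2244.

[3] G. Immirzi, "Regge calculus and Ashtekar variables", Class. Quantum Grav. **11** (1994) 1971.

[4] H. Waelbroeck, Class. Quantum Grav. **7** (1990) 751.

[5] B. Dittrich and J.P. Ryan, arXiv:0807.2806; V. Bonzom and B. Dittrich, arXiv:1304.5983.

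[6] B. Dittrich and P.A. Höhn, arXiv:0912.1817; P.A. Höhn, arXiv:1411.5672.

[7] W. Wieland, arXiv:2305.01803.

[8] T. Piran and R.M. Williams, Phys. Rev. **D33** (1986) 1622; J.L. Friedman and I. Jack, J. Math. Phys. **27** (1986) 2973; R. Loll, Class. Quantum Grav. **15** (1998) 799; B. Bahr and B. Dittrich, arXiv:0905.1670.

[9] B. Dittrich, arXiv:1201.3840; B. Bahr, B. Dittrich and S. He, arXiv:1011.3667.

[10] B. Dittrich, W. Kamiński and S. Steinhaus, arXiv:1404.5288.

[11] M. Kato, M. Sakamoto and H. So, arXiv:0803.3121.

[12] T. Regge and C. Teitelboim, Ann. Phys. **88** (1974) 286; V. Moncrief, J. Math. Phys. **17** (1976) 1893.

[13] E. Joung and M. Taronna, arXiv:1311.0242.

[14] U. Pinkall and B. Springborn, arXiv:1911.00966.

[15] A.D. Alexandrov, "Convex Polyhedra", Springer, Berlin, 2005, §2.1.

[16] S.H. Christiansen, Numer. Math. **119** (2011) 613.

[17] E. Nelson, Ann. Math. **70** (1959) 572.
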